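\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\lm}{\lambda}
\newcommand{\f}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\He}{{\mathcal{H}^\e}}
\newcommand{\Le}{{\mathcal{L}^\e}}
\newcommand{\Ah}{A^{\mathrm{hom}}}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Eigenvalues with doubly high contrasts]
{A short proof of the eigenvalue asymptotics\\ in bounded domains with doubly high contrasts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Babych, Kamotski and Smyshlyaev found two-term eigenvalue asymptotics, with an error of order $\e^{5/4}$, for a bounded periodic medium with soft and heavy inclusions. A short variational proof is given, which treats both of their families of eigenvalues at once. A supplementary argument improves the error to $\e^{3/2}$. Their accompanying eigenfunction estimate is shown by an example to be false as printed, and is proved in a corrected form.
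\end{abstract}

\maketitle

{\scriptsize
\emph{2020 Mathematics Subject Classification.} Primary: 35B27; Secondary: 35P15

\emph{Key words.} Homogenization, high contrast, eigenvalue asymptotics, boundary layer
}

\section{Introduction}

In a periodic composite with critically scaled contrast, the resonances of the inclusions survive homogenization. For contrast in the stiffness alone, the limit spectrum was described by Hempel and Lienau \cite{HL} and by Zhikov \cite{Zh}. Error estimates for such models have since been obtained both in the whole space, e.g.\ \cite{CC,CKS}, and in bounded domains, e.g.\ \cite{BDG,Fu}.

Babych, Kamotski and Smyshlyaev \cite{BKS} allowed the density to have a high contrast as well. They studied the Dirichlet problem for
\[
-\di(a_\e\nabla u)=\lm^\e\rho_\e u
\]
in a bounded domain, with $a_\e=\rho_\e=1$ in the matrix and $a_\e=\e$, $\rho_\e=\e^{-1}$ in $\e$-periodic inclusions, which the boundary may cut. Their main result \cite[Theorems 4.6 and 4.7]{BKS} is that, for two explicit families of pairs $(\lm_0,\lm_1)$, there are eigenvalues with
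\begin{equation}\label{main}
|\lm^\e-\lm_0-\e\lm_1|\le C\e^{5/4}.
\end{equation}
Their proof is the only one we know of. It builds a separate three-term expansion for each family, checks the solvability of the successive cell problems, and bounds the residuals pointwise in both phases and on the interface. The boundary layer is handled by the strong maximum principle, Hopf's lemma and a cut-off estimate.

Here we prove \eqref{main} from two observations. First, in both families $\lm_0$ is a simple eigenvalue of the same problem on the inclusion. A single Fredholm condition for that problem yields $\lm_1$ and the whole first corrector, and a two-term approximation then suffices, with no interface terms to estimate. Second, restoring the boundary condition costs at most a constant times the energy norm of \emph{any} nonnegative function that dominates the boundary values. A piecewise linear function of the distance to the boundary gives the exponent $5/4$.

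The two theorems of \cite{BKS} also have a second part. It asserts that the approximate eigenfunction is within $C\e^{5/4}$ of the span of the eigenfunctions whose eigenvalues satisfy \eqref{main}. We do not prove this assertion, and for the first family it is false (Theorem \ref{counter}). We prove the estimate that the argument of \cite{BKS} supports: the distance is at most $C\e^{5/4}/d$ for a spectral window of half-width $d$.

The inclusion problem, the boundary corrector and its length scale $\e^{1/2}$ come from \cite{BKS}, but no result of that paper is used. The tools are classical. Solving cell problems modulo the kernel of the stiff form follows \cite{KS,CKS}, correcting the flux is a standard device \cite{JKO}, and testing with a truncation goes back to Stampacchia \cite{St}. Our use of it is akin to the capacity bounds for eigenvalues in, e.g., \cite{Co}.

Section 2 fixes the notation. Section 3 constructs the approximation and Section 4 completes the proof. Section 5, which that proof does not need, contains the improvement to $\e^{3/2}$ and the counterexample. The appendix matches our formulae with those of \cite{BKS}.

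\section{Setting and notation}

Let $Q=[0,1]^n$, $n\ge2$. The inclusion $Q_0$ is an open set with $C^2$ boundary $\Gamma$ and with closure in the interior of $Q$, and the matrix $Q_1=Q\setminus\overline{Q_0}$ is connected. Let $\Om\subset\mathbb R^n$ be a bounded Lipschitz domain and $r(x)=\dist(x,\p\Om)$, so that $|\{x\in\Om:r(x)<\delta\}|\le C\delta$. For $0<\e\le1$ put $\Om_0^\e=\Om\cap\e(Q_0+\mathbb Z^n)$, $\Om_1^\e=\Om\setminus\overline{\Om_0^\e}$ and
\[
(a_\e,\rho_\e)=(1,1)\ \text{ in }\Om_1^\e,\qquad
(a_\e,\rho_\e)=(\e,\e^{-1})\ \text{ in }\Om_0^\e .
\]
Functions are real, repeated indices are summed from $1$ to $n$, and the positive constants $c,C$ do not depend on $\e$. If $f(x,y)$ is $Q$-periodic in $y$, then $f^\e(x)=f(x,x/\e)$.

On $H^1(\Om)$ we use $E(u)=\|a_\e^{1/2}\nabla u\|_{L^2(\Om)}$ and the scalar products
\[
(u,\f)_\Le=\int_\Om\rho_\e u\f,\qquad
(u,\f)_\He=\int_\Om a_\e\nabla u\cdot\nabla\f+(u,\f)_\Le .
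\]
The spectral problem is to find $\lm^\e$ and a nonzero $u\in H^1_0(\Om)$ with
\begin{equation}\label{problem}
\int_\Om a_\e\nabla u\cdot\nabla\f=\lm^\e(u,\f)_\Le,\qquad\forall\f\in H^1_0(\Om).
\end{equation}
Its eigenvalues are denoted by $\lm_k^\e$. The corresponding eigenfunctions $\psi_k$ are chosen to form an orthonormal basis of $\Le=L^2(\Om,\rho_\e dx)$.

On the cell we use $H=H^1_{\mathrm{per}}(Q)$, its subspace $D$ of functions that are constant on $Q_1$, and the forms
\[
s(f,h)=\int_{Q_1}\nabla f\cdot\nabla h,\qquad
t(f,h)=\int_{Q_0}(\nabla f\cdot\nabla h-\lm_0fh).
\]
By the Poincar\'e inequality in $Q_1$ and extension into $Q_0$, $s(h,h)^{1/2}$ is an equivalent norm on $H/D$. The Riesz theorem therefore gives:
\begin{itemize}
\item[(S)] Every bounded linear functional on $H$ that vanishes on $D$ equals $s(f,\cdot)$ for some $f\in H$.
\end{itemize}

\section{Two-scale approximation}

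\subsection{The leading terms}
Let $\lm_0$ be a \emph{simple} eigenvalue of the inclusion problem
\begin{equation}\label{zeta}
\zeta\in D,\qquad t(\zeta,h)=0,\quad\forall h\in D.
\end{equation}
Equivalently, $-\Delta\zeta=\lm_0\zeta$ in $Q_0$, $\zeta$ is constant on $\Gamma$, and $\lm_0\int_{Q_0}\zeta=0$. Fix an eigenfunction $\zeta$ and let $\kappa$ be its value on $Q_1$.

This covers both families of \cite{BKS}. To describe them, let $\eta\in D$ equal $1$ on $Q_1$ and solve $-\Delta\eta=\lm_0\eta$ in $Q_0$.
\begin{itemize}
\item[(a)] $\lm_0$ is not a Dirichlet eigenvalue of $Q_0$, and $\lm_0\int_{Q_0}\eta=0$. Then $\zeta=\eta$ and $\kappa=1$.
\item[(b)] $\lm_0$ is a simple Dirichlet eigenvalue of $Q_0$, its normalized eigenfunction $\phi$ has zero mean, and $\lm_0\int_{Q_0}\eta\ne0$. Then $\zeta=\phi$ and $\kappa=0$.
\end{itemize}
The eigenvalue is simple in both cases, since (a) excludes eigenfunctions of \eqref{zeta} that vanish on $Q_1$, and (b) excludes those that do not. In \cite{BKS} the equation $\lm_0\int_{Q_0}\eta=0$ is also written as $\beta(\lm_0)=|Q_1|\lm_0$, with Zhikov's function $\beta$.

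By (S) there are $\cN,N_j\in H$, of zero mean over $Q_1$, such that
\begin{equation}\label{cell}
s(\cN,h)=-t(\zeta,h),\qquad s(N_j,h)=-\int_{Q_1}\p_jh,\qquad\forall h\in H.
\end{equation}
Set $\Ah_{jk}=\int_{Q_1}(\delta_{jk}+\p_jN_k)$ and $p=\int_{Q_1}\nabla\cN$. Let $v\in C^3(\overline\Om)$, $v\not\equiv0$, vanish on $\p\Om$ and satisfy, for some number $\nu$,
\begin{equation}\label{hom}
\kappa\,(\di\Ah\nabla v+\nu v)=0\quad\text{in }\Om .
\end{equation}
Thus $v$ is an eigenfunction of the homogenized operator in case (a), and \eqref{hom} is void in case (b). (At least this much smoothness is used in \cite{BKS}. In case (a) it is automatic for smooth $\p\Om$.) Define $\lm_1$ by
\begin{equation}\label{lm1}
\lm_1\int_{Q_0}\zeta^2=\kappa^2(\nu-\lm_0|Q_1|)-s(\cN,\cN).
\end{equation}

\subsection{The corrector}
Put $u_0=v(x)\zeta(y)$ and $q=v\cN+\kappa\,\p_jv\,N_j$. The leading flux is
\[
\sigma=\nabla_xu_0+\nabla_yq\ \text{ in }Q_1,\qquad\sigma=\nabla_yu_0\ \text{ in }Q_0 .
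\]
By \eqref{cell}, with the divergence taken in periodic distributions,
\begin{equation}\label{sigma}
-\di_y\sigma=\lm_0u_0\mathbf 1_{Q_0},\qquad\int_{Q_1}\sigma\,dy=\kappa\Ah\nabla v+vp .
\end{equation}
For each $x$ define a functional on $H$ by
\[
\ell(h)=\int_Qh\di_x\sigma+\lm_0\int_{Q_1}u_0h+\int_{Q_0}(\lm_1u_0h-\nabla_xu_0\cdot\nabla h).
\]

\begin{lemma}\label{corrector}
There is $u_1=v\chi_0+\p_jv\,\chi_j$, with Lipschitz $\chi_0,\dots,\chi_n\in H$, such that for every $x$
\begin{equation}\label{u1}
u_1-q\in D,\qquad t(u_1,h)=\ell(h),\quad\forall h\in D .
\end{equation}
\end{lemma}

\begin{proof}
If $h\in D$ equals $h_1$ on $Q_1$, then \eqref{hom} and \eqref{sigma} give
\begin{equation}\label{ell}
\begin{split}
\ell(h)={}&v\Big(\lm_1\int_{Q_0}\zeta h+\kappa h_1(\lm_0|Q_1|-\nu)\Big)\\
&+\nabla v\cdot\Big(h_1p+\int_{Q_0}(h\nabla\zeta-\zeta\nabla h)\Big).
\end{split}
\end{equation}
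The space $D$ is complete in the $H^1(Q_0)$ norm and embeds compactly in $L^2(Q_0)$. By the Fredholm alternative, \eqref{u1} is solvable if $t(q,\zeta)=\ell(\zeta)$. This holds because, by \eqref{cell} and \eqref{lm1},
\[
t(q,\zeta)=-s(\cN,q)=-v\,s(\cN,\cN)+\kappa\,p\cdot\nabla v=\ell(\zeta).
\]
The coefficients of $v$ and of each $\p_jv$ agree separately, so we can solve for each of $\chi_0,\dots,\chi_n$.

In $Q_1$ these functions differ from $\cN$ and $\kappa N_j$ by constants. In $Q_0$ they solve
\begin{equation}\label{chi}
-(\Delta+\lm_0)\chi_0=\lm_1\zeta,\qquad-(\Delta+\lm_0)\chi_j=2\p_j\zeta .
\end{equation}
Fix a finite $m>n$. An $H^1$ solution of a Helmholtz or Poisson equation with right-hand side in $L^m$ is of class $W^{2,m}$ up to a $C^2$ boundary, if its Dirichlet data are in $W^{2-1/m,m}$ or its Neumann data are in $W^{1-1/m,m}$ \cite[\S2.4]{Gr}. Apply this in turn to $\zeta$ in $Q_0$, to $\cN$ and $N_j$ in $Q_1$, and to \eqref{chi}. All these functions are thus Lipschitz up to $\Gamma$.
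\end{proof}

Fix any such $u_1$. The approximate eigenvalue and eigenfunction, and the form that measures the residual, are
\[
\Lambda=\lm_0+\e\lm_1,\qquad W=u_0^\e+\e u_1^\e,\qquad
b(u,\f)=\int_\Om a_\e\nabla u\cdot\nabla\f-\Lambda(u,\f)_\Le .
\]
Let $M=\sup|u_1|$. Since $v=0$ on $\p\Om$, and by periodic averaging,
\begin{equation}\label{size}
|W|\le M\e\ \text{ on }\p\Om,\qquad
\lim_{\e\to0}\e\|W\|_\Le^2=\int_\Om v^2\int_{Q_0}\zeta^2>0 .
\end{equation}

\begin{lemma}\label{residual}
For all $\f\in H^1_0(\Om)$,
\[
|b(W,\f)|\le C\e\big(E(\f)+\|\f\|_{L^2(\Om)}\big)\le C\e\|\f\|_\He .
\]
\end{lemma}

\begin{proof}
By \eqref{u1} and (S), $\ell-t(u_1,\cdot)=s(f,\cdot)$ for some $f(x,\cdot)\in H$. Put
\[
(\tau,\mu)=\begin{cases}
(\nabla_yf,\ \lm_0u_0)&\text{in }Q_1,\\
(\nabla_xu_0+\nabla_yu_1,\ \lm_0u_1+\lm_1u_0)&\text{in }Q_0 .
\end{cases}
\]
The equation for $f$ then reads $-\di_y\tau=\di_x\sigma+\mu$. The functional $\ell-t(u_1,\cdot)$ is a $C^1$ function of $x$ with values in a finite-dimensional space. So we may take $\tau$, like $\sigma$, to be a finite sum of products of functions from $C^1(\overline\Om)$ and $L^2(Q)$. By \eqref{sigma} and the chain rule, the field $S=\sigma^\e+\e\tau^\e$ satisfies, in distributions on all of $\Om$,
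\begin{align*}
a_\e\nabla W-S&=\e a_\e\big(\nabla_xu_1-\mathbf 1_{Q_1}\tau\big)^\e,\\
\di S+\Lambda\rho_\e W&=\e\big(\di_x\tau+\mathbf 1_{Q_0}\lm_1u_1+\mathbf 1_{Q_1}(\lm_1u_0+\Lambda u_1)\big)^\e .
\end{align*}
Both functions $(\cdots)^\e$ are bounded in $L^2(\Om)$ uniformly in $\e$, and $a_\e\le1$. Now apply the Cauchy--Schwarz inequality to
\[
b(W,\f)=\int_\Om(a_\e\nabla W-S)\cdot\nabla\f-\int_\Om(\di S+\Lambda\rho_\e W)\f .\qedhere
\]
\end{proof}

\section{Justification of the error bound}

\begin{lemma}\label{layer}
Let $U$ be the $\He$-orthogonal projection of $W$ onto $H^1_0(\Om)$. Then $\|W-U\|_\Le\le C\e^{3/4}$.
\end{lemma}

\begin{proof}
Let $V=W-U$ and $g=M(\e-\e^{1/2}r)_+$. By \eqref{size}, $|V|\le g$ on $\p\Om$, so $\f=(V-g)_+$ belongs to $H^1_0(\Om)$. As $V$ is orthogonal to this space,
\[
\|\f\|_\He^2=(V-g,\f)_\He=-(g,\f)_\He\le\|g\|_\He\|\f\|_\He .
\]
Since $V_+\le g+\f$, we get $\|V_+\|_\Le\le2\|g\|_\He$. The same applies to $-V$. Finally, $g\le M\e$, $|\nabla g|\le M\e^{1/2}$, and the support of $g$ has measure at most $C\e^{1/2}$. Hence $\|g\|_\He^2\le C\e^{1/2}(\e+\e^{-1}\e^2)\le C\e^{3/2}$.
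\end{proof}

Let $P_d$ be the $\Le$-orthogonal projection onto the span of those $\psi_k$ for which $|\lm_k^\e-\Lambda|<d$. The next statement is the lemma of Vishik and Lyusternik \cite{VL} in variational form.

\begin{lemma}\label{spectral}
Let $U\in H^1_0(\Om)$ satisfy $|b(U,\f)|\le\delta\|\f\|_\He$ for all $\f\in H^1_0(\Om)$. Then $\|U-P_dU\|_\Le\le(2+|\Lambda|)^{1/2}\,\delta/d$ for $0<d\le1$.
\end{lemma}

\begin{proof}
The functions $(1+\lm_k^\e)^{-1/2}\psi_k$ are $\He$-orthonormal. Bessel's inequality for the functional $b(U,\cdot)$ gives
\[
\sum_k\frac{(\lm_k^\e-\Lambda)^2}{1+\lm_k^\e}\,(U,\psi_k)_\Le^2\le\delta^2 .
\]
If $|\lm_k^\e-\Lambda|\ge d$, the fraction is at least $d^2/(2+|\Lambda|)$.
\end{proof}

\begin{theorem}\label{thm}
Let $\lm_0$ be a simple eigenvalue of \eqref{zeta}, as it is in cases \textup{(a)} and \textup{(b)}, and let $\lm_1$ be given by \eqref{lm1}. There are $\e_0,C_0>0$ such that the following hold for $0<\e\le\e_0$.

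1. Problem \eqref{problem} has an eigenvalue $\lm^\e$ with
\[
|\lm^\e-\lm_0-\e\lm_1|\le2C_0\,\e^{5/4}.
\]

2. For every $d\in(0,1]$, the function $\widetilde W=W/\|W\|_\Le$ satisfies
\begin{equation}\label{eigf}
\|\widetilde W-P_d\widetilde W\|_\Le\le C_0\,\e^{5/4}/d .
\end{equation}
\end{theorem}

\begin{proof}
Take $U$ from Lemma \ref{layer}. For $\f\in H^1_0(\Om)$ we have $(W-U,\f)_\He=0$, so Lemmas \ref{residual} and \ref{layer} give
\[
|b(U,\f)|=|b(W,\f)+(\Lambda+1)(W-U,\f)_\Le|\le C\e^{3/4}\|\f\|_\He .
\]
By Lemmas \ref{layer} and \ref{spectral}, $\|W-P_dW\|_\Le\le C\e^{3/4}/d$. Since $\|W\|_\Le\ge c\e^{-1/2}$ by \eqref{size}, this proves \eqref{eigf}. For $d=2C_0\e^{5/4}$, \eqref{eigf} forces $P_d\ne0$, which is part 1.
\end{proof}

\begin{remark}\label{rem}
By the appendix, part 1 contains part 1 of Theorems 4.6 and 4.7 of \cite{BKS}. The approximate eigenfunctions there also carry terms of order $\e^2$. These change $\widetilde W$ by $O(\e^2)$ in $\Le$, so \eqref{eigf} holds with them too.

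Part 2 of those theorems claims the error $C\e^{5/4}$ for the window $d=C\e^{5/4}$. It is deduced from the Vishik--Lyusternik lemma, but without the factor $1/d$. Theorem \ref{counter} refutes the claim in case (a). In case (b) it rests on the same step, and we neither prove nor refute it.
\end{remark}

\section{On the sharpness of the estimates}

In this section $Z$ minimizes $E$ among the functions equal to $u_1^\e$ on $\p\Om$. Thus $\di(a_\e\nabla Z)=0$, $W-\e Z\in H^1_0(\Om)$, and $|Z|\le M$ by the weak maximum principle.

For the eigenvalues, a better boundary corrector is obtained by letting $Z$ oscillate like $\zeta$. This is in the spirit of the factorization of Vanninathan \cite{Va}. Douanla \cite{Do} combines factorization with a harmonic boundary layer for a different spectral problem.

\begin{theorem}\label{better}
Part 1 of Theorem \ref{thm} holds with an error $C\e^{3/2}$.
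\end{theorem}

\begin{proof}
By Lemma \ref{spectral} it suffices to find $U\in H^1_0(\Om)$ with $\|U\|_\Le\ge c\e^{-1/2}$ and $|b(U,\f)|\le C\e\|\f\|_\He$ for $\f\in C_0^\infty(\Om)$. If $\kappa=0$, then $\lm_1$ does not depend on $v$, so we choose $v$ with compact support and take $U=W$. Otherwise we scale $\zeta$ so that $\kappa=1$, which leaves $\lm_1$ unchanged.

Let $\theta=\min\{1,(r/(\e\sqrt n)-1)_+\}$ and $z=\theta Z$. By minimality,
\[
E(Z)\le E\big((1-\theta)u_1^\e\big)\le C\e^{-1/2}.
\]
Every cell on which $\theta\not\equiv0$ lies in $\Om$, and $Z$ is harmonic in its inclusion. By comparison with an extension from the matrix, the Dirichlet integral of $Z$ over that inclusion is at most $C$ times the one over the rest of the cell. Therefore
\begin{equation}\label{z}
|z|\le M,\qquad\|\nabla z\|_{L^2(\Om)}\le C\e^{-1/2},\qquad\|Z-z\|_\Le\le C .
\end{equation}
Put $V=Z+(\zeta^\e-1)z$ and $U=W-\e V\in H^1_0(\Om)$. As $|V|\le C$, we have $\|U\|_\Le\ge c\e^{-1/2}$. By Lemma \ref{residual} it remains to show that $|b(V,\f)|\le C\|\f\|_\He$.

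Let $F=\nabla\cN$ in $Q_1$ and $F=\nabla\zeta$ in $Q_0$. This field is bounded, and \eqref{cell} gives $\int_\Om F^\e\cdot\nabla(z\f)=\e^{-1}\lm_0\int_{\Om_0^\e}\zeta^\e z\f$. Together with the equation for $Z$, this yields
\begin{align*}
b(V,\f)={}&\e\int_{\Om_0^\e}(\zeta^\e-1)\nabla z\cdot\nabla\f-\int_{\Om_1^\e}zF^\e\cdot\nabla\f-\int_\Om\f F^\e\cdot\nabla z\\
&-\lm_1\int_{\Om_0^\e}\zeta^\e z\f-\Lambda\int_{\Om_1^\e}z\f-\Lambda(Z-z,\f)_\Le .
\end{align*}
By \eqref{z} each term is bounded by $C\|\f\|_\He$. For the third we also use the Poincar\'e inequality in each cell, with $\f$ extended by zero:
\[
\|\f\|_{L^2(\Om)}\le C\big(\|\f\|_{L^2(\Om_0^\e)}+\e\|\nabla\f\|_{L^2(\Om)}\big)\le C\e^{1/2}\|\f\|_\He .\qedhere
\]
\end{proof}

For the eigenfunctions, the boundary layer can contribute a term of order $\e$ that $W$ misses, as it does in classical homogenization \cite{MV}. Take $n=2$, and let $Q_0$ be the disc with centre $(3/4,1/2)$ and radius $1/8$. Let $\Om\subset\{x_1>0\}$ be a smooth bounded domain whose boundary contains a segment of the $x_2$-axis around the origin. Take $\lm_0=0$, which belongs to case (a), with $\zeta=1$ and $\cN=0$. Let $v>0$ be the first eigenfunction of \eqref{hom}, and normalize $u_1$ as in \cite{BKS}, so that $u_1=\p_jv\,N_j$ in $Q_1$.

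\begin{theorem}\label{counter}
In this example $\|\widetilde W-P_d\widetilde W\|_\Le\ge c\e$ for all small $\e$ and all $d\in(0,\e]$. In particular, part 2 of \cite[Theorem 4.6]{BKS} fails.
\end{theorem}

\begin{proof}
\emph{Step 1: the boundary values.} By uniqueness and periodicity, $N_1$ is odd about the lines $y_1=3/4$ and $y_1=5/4$ in the matrix. Between these lines it is harmonic in the matrix, vanishes on the lines, and has positive outward derivative on the open half-circles. Testing with its negative part gives $N_1\ge0$ there, and the strong maximum principle gives $N_1(0,y_2)=N_1(1,y_2)\ge c$. On $\p\Om$ near the origin we have $\p_2v=0$ and, by Hopf's lemma, $\p_1v>0$. Also $u_1^\e\ge-M$ everywhere. Hence there is $g\in C^\infty(\overline\Om)$, independent of $\e$, with $g(0)>0$ and $g\le u_1^\e$ on $\p\Om$. Let $G$ minimize $E$ with boundary values $g$. Then $Z\ge G$ and $E(G-g)\le E(g)\le C$.

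\emph{Step 2: a Friedrichs inequality.} For $z\in H^1_0(\Om)$, extended by zero, and $\delta\ge\e$,
\begin{equation}\label{fr}
\|z\|_{L^2(\{x_1<\delta\})}\le C(\delta+\e^{1/2})E(z).
\end{equation}
Indeed, the strips $0<x_2/\e-k<1/4$, $k\in\mathbb Z$, miss the inclusions. Integration in $x_1$ bounds the norm of $z$ on their part in $\{x_1<2\delta\}$ by $2\delta E(z)$. The Poincar\'e inequality in each cell then gives \eqref{fr}, since $\e\|\nabla z\|_{L^2}\le\e^{1/2}E(z)$. In particular $\|z\|_{L^2(\Om)}\le CE(z)$.

\emph{Step 3: the lower bound.} It suffices to treat $d=\e$. Let $P=P_\e$ and $R=\e^{-1}(W-PW)$. By \eqref{size} we must show $\|R\|_\Le\ge c\e^{-1/2}$, so we may assume $\|R\|_\Le\le\e^{-1/2}$. Put $U=\e^{-1}W-Z\in H^1_0(\Om)$ and $\f=U-PU=R-Z+PZ$. Both $Z$ and $\f$ have $\Le$-norm at most $C\e^{-1/2}$, and $\Lambda=\e\lm_1$. Since $b(PU,\f)=0$, Lemma \ref{residual} and Step 2 give
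\[
E(\f)^2=\e^{-1}b(W,\f)+\Lambda(Z,\f)_\Le+\Lambda\|\f\|_\Le^2\le CE(\f)+C .
\]
Moreover $E(PZ)^2\le(\Lambda+\e)\|Z\|_\Le^2\le C$. By Step 1,
\[
R\ge g+z,\qquad z=(G-g)+\f-PZ\in H^1_0(\Om),\qquad E(z)\le C .
\]
Fix a disc $B$ about the origin with $g\ge c$ on $B\cap\Om$, and let $T=\Om_0^\e\cap B\cap\{x_1<\delta\}$. For each small $\delta$ and all sufficiently small $\e$ we have $|T|\ge c\delta$, so \eqref{fr} gives
\[
\e^{1/2}\|R\|_\Le\ge\|R\|_{L^2(T)}\ge c\,\delta^{1/2}-C(\delta+\e^{1/2}),
\]
with constants independent of $\delta$. A small fixed $\delta$ completes the proof.
\end{proof}

\appendix

\section{Comparison with the original formulae}

In \cite{BKS} the restrictions of the first corrector to $Q_1$ and $Q_0$ are called $v_1$ and $w_1$. The condition $u_1-q\in D$ is the Neumann problem for $v_1$ posed there. Since $D=H^1_0(Q_0)\oplus\mathbb R$, the equation in \eqref{u1} has two parts. Testing with $H^1_0(Q_0)$ gives \eqref{chi}, the equation for $w_1$. Testing with $1$ gives the solvability condition for the next term $v_2$.

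\subsection*{Case (a)}
Here $v$ is called $v^0$. By subtracting multiples of $\zeta$ from $\chi_0,\dots,\chi_n$ we can arrange $u_1=q$ in $Q_1$, which is the $v_1$ of \cite{BKS}. Then $u_1=w_1$ in $Q_0$, because the Dirichlet problems for \eqref{chi} are uniquely solvable. The number $\lm_1$ is defined there by
\[
\lm_1\int_{Q_0}\eta^2=\nu-\lm_0|Q_1|-\lm_0\int_{Q_0}\cP,
\]
where $-\Delta\cP=\lm_0\cP$ in $Q_0$ and $\cP=\cN$ on $\Gamma$. Extend $\cP$ by $\cN$ to $Q_1$. Since $\eta-1\in H^1_0(Q_0)$,
\[
\lm_0\int_{Q_0}\cP=-t(\cP,1)=-t(\cP,\eta)=s(\cN,\cP)=s(\cN,\cN),
\]
so this definition agrees with \eqref{lm1}.

\subsection*{Case (b)}
Here $v$ is called $c$, and $\cN$ is called $\mathcal V_1$, up to an additive constant. Thus \eqref{lm1} is the formula $\lm_1=-\int_{Q_1}|\nabla\mathcal V_1|^2$ of \cite{BKS}. Up to multiples of $\phi$, the function $\chi_0$ is the pair $(\mathcal V_1,\mathcal W_1)$ of \cite[Appendix B]{BKS}, and $\chi_j=-y_j\phi+\gamma_j\eta$. Taking $h=1$ in \eqref{u1} and \eqref{ell}, and integrating by parts, we find (with no summation)
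\[
\gamma_j\,\lm_0\int_{Q_0}\eta=\lm_0\int_{Q_0}y_j\phi-p_j=-\int_{\p Q\cap\{y_j=1\}}\p_j\cN .
\]
The ansatz in \cite[Appendix B]{BKS} has $\gamma_j=0$: the final integration by parts there, against the non-periodic function $y_j$, omits this face integral. When the integral vanishes, the two correctors coincide. Otherwise the term $\gamma_j\eta$ is necessary for $v_2$ to exist.

\end{document}
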